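\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\sd{\operatorname{sd}}
\newcommand\bn{\mathbf n}
\newcommand\bp{\mathbf p}
\newcommand\bbT{\mathbb T}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
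\newcommand\cG{\mathcal G}
\newcommand\Tn{\mathcal T_{\bn}}
\newcommand\Tnk{\mathcal T_{\bn_\kappa}}
\newcommand\dK{d_{\mathrm K}}
\newcommand\ch[1]{\|#1\|_{\mathrm{ch}}}
\newcommand\eps{\varepsilon}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}

\title{A universal Berry--Esseen bound for fringe trees\\ in random trees with given vertex degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the number of fringe subtrees of a given shape, size or height in a uniformly random tree with given vertex degrees is within Kolmogorov distance $C/\sigma$ of a normal variable. Here $\sigma$ is the standard deviation and $C$ is an absolute constant. Nothing is assumed about the degrees or about the trees that are counted, and the order $1/\sigma$ is optimal. The bound extends to linear combinations of counts, and to all additive functionals whose tolls are uniformly absolutely summable along chains. We also give explicit criteria for $\sigma\to\infty$, and we solve problems of Berzunza Ojeda, Holmgren and Janson on exceptional cases and on non-singularity of the limiting covariance matrix.

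The proof is a recursion over random subsets of the vertices, based on the orthogonal decomposition for sampling without replacement.
\end{abstract}

\section{Introduction and main results}\label{S:intro}

This paper concerns the fluctuations of fringe tree counts in a random plane tree with a prescribed number of vertices of each degree. We determine exactly when such a count is asymptotically normal, and how fast it converges.

We follow the notation of Berzunza Ojeda, Holmgren and Janson \cite{BHJ}. Write $\bbT$ for the set of finite plane rooted trees. A tree $T$ has $|T|$ vertices, of which $n_T(i)$ have degree $i$, that is, $i$ children. The sequence $\bn_T=(n_T(i))_{i\ge0}$ is its \emph{degree statistic}, and $\mathcal D(T):=\{i:n_T(i)>0\}$. Given a degree statistic $\bn=(n(i))_{i\ge0}$, put $|\bn|:=\sum_in(i)$ and $p_i(\bn):=n(i)/|\bn|$. Our random tree $\Tn$ is uniform on the set $\bbT_\bn$ of trees with degree statistic $\bn$.

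The \emph{fringe subtree} $T_v$ is formed by a vertex $v\in T$ and its descendants. A \emph{toll function} $f:\bbT\to\mathbb R$ defines the \emph{additive functional}
\begin{equation}
F(T):=\sum_{v\in T}f(T_v).
\end{equation}
When $f$ is the indicator of a set $\cA\subseteq\bbT$ we write $F=N_\cA$, and $N_T:=N_{\{T\}}$.

The main results of \cite{BHJ} are central limit theorems for $N_{T_1},\dots,N_{T_m}$, for fixed trees $T_i$, under the following condition. Our main theorem does not need it.

\begin{condition}\label{Cond}
The degree statistics $\bn_\kappa$ satisfy $|\bn_\kappa|\to\infty$ and $p_i(\bn_\kappa)\to p_i$ for all $i\ge0$, where $\bp=(p_i)_{i\ge0}$ is a probability distribution.
\end{condition}

Write $T'\prec T$ if $T'$ is a proper fringe subtree of $T$. This is a partial order on $\bbT$. Define the \emph{chain norm} of a toll function by
\begin{equation}
\ch f:=\sup\Bigl\{\sum_{i=1}^k|f(T_i)|:k\ge1,\ T_1\prec\dots\prec T_k\Bigr\}.
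\end{equation}
If $\cA$ is an \emph{antichain}, meaning that no two of its members are comparable, then $\ch{\mathbf 1_\cA}\le1$. A single tree, any set of trees of the same size, and any set of trees of the same height are antichains. In particular, $\ch f\le\sum_k\max_{|T|=k}|f(T)|$.

For a random variable $X$, let $Z_X$ be normal with the same mean and variance, and put
\[
\delta(X):=\dK(X,Z_X),\qquad\text{where}\quad\dK(X,Y):=\sup_x|\P(X\le x)-\P(Y\le x)|.
\]

\begin{theorem}\label{Tmain}
There is an absolute constant $C$ such that, for every degree statistic $\bn$ and every toll function $f$ with $\sigma^2:=\Var F(\Tn)>0$,
\begin{equation}
\delta\bigl(F(\Tn)\bigr)\le C\,\frac{\ch f}{\sigma}.
\end{equation}
\end{theorem}

We call a sequence of random variables \emph{asymptotically normal} if it converges to $\mathrm N(0,1)$ after some centring and scaling.

\begin{corollary}\label{Cmain}
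Let $\cA,\cA_1,\dots,\cA_m$ be antichains. In the limit statements, $m$ is fixed, while $\bn$ and the antichains may depend arbitrarily on $\kappa$.
\begin{enumerate}
\item If $\sigma^2:=\Var N_\cA(\Tn)>0$, then
\[
c\min(1,\sigma^{-1})\le\delta\bigl(N_\cA(\Tn)\bigr)\le C\min(1,\sigma^{-1})
\]
with absolute constants $c,C>0$. The count $N_\cA(\Tn)$ is asymptotically normal if and only if $\sigma\to\infty$.
\item Let $\mathbf N:=(N_{\cA_i}(\Tn))_{i=1}^m$, and let $\mathbf Z$ be a normal vector with the same mean and covariance matrix. If the least eigenvalue $\lambda_{\min}$ of this matrix is positive, then for every half-space $H$,
\[
|\P(\mathbf N\in H)-\P(\mathbf Z\in H)|\le C\sqrt{m/\lambda_{\min}}.
\]
\item If the variances of all components of $\mathbf N$ tend to infinity and the correlation matrix tends to $\Gamma$, then the standardized components converge jointly to $\mathrm N(0,\Gamma)$.
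\end{enumerate}
\end{corollary}

\begin{remark}
Together with the covariance estimates in \cite[Theorem 1.6]{BHJ}, Theorem \ref{Tmain} implies the normal limits in \cite[Theorems 1.5 and 1.7]{BHJ}, which were proved without rates.

The closest later work is \cite{BHJ2}, by the same authors, on trees $T=T_\kappa$ that grow. Put $\pi_\bp(T):=\prod_ip_i^{n_T(i)}$. Poisson and normal limits for $N_T$ are proved in \cite[Theorem 3.3]{BHJ2} under Condition \ref{Cond} and the hypothesis
\[
\pi_{\bp(\bn)}(T)\sum_{i\in\mathcal D(T)}n_T(i)^2/p_i(\bn)\to0,
\]
a regime in which the variance is asymptotic to the mean. That paper also treats fringe trees with a given degree statistic. Its total variation bounds for Poisson approximation are of a different kind, and do not follow from our results.
\end{remark}

For a single tree, the order of the variance is determined by the mean, which by \cite[Lemma 3.1]{BHJ} equals $|\bn|\prod_i(n(i))_{n_T(i)}/(|\bn|)_{|T|}$ when $|T|\le|\bn|$. This makes our criterion explicit.

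\begin{theorem}\label{Tone}
For a degree statistic $\bn$ and a tree $T$, let $\mu:=\E N_T(\Tn)$ and $M:=\min_{i\in\mathcal D(T)}n(i)$, so that $0\le N_T(\Tn)\le M$. If $M\ge3$, then, with absolute constants,
\begin{equation}\label{eone}
c\,\mu(1-\mu/M)\le\Var N_T(\Tn)\le C\mu(1-\mu/M).
\end{equation}
Hence, for arbitrary sequences of degree statistics and trees, $N_T(\Tn)$ is asymptotically normal if and only if $\mu\to\infty$ and $M-\mu\to\infty$.
\end{theorem}

Two non-trivial cases are excluded from \cite[Theorem 1.7]{BHJ}, and \cite[Problem 5.4]{BHJ} asks for the limit laws in these cases. They are as follows.

\begin{theorem}\label{Texc}
Assume Condition \ref{Cond}, and let $T$ be a fixed tree with $r\ge1$ edges. Suppose that either $T$ is a path and $p_1=1$, in which case put $(x,y):=(0,1)$; or $T$ is a root with $r$ leaves attached and $p_0=1$, in which case put $(x,y):=(r,0)$. Let
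\[
\lambda_\kappa:=r\,n_\kappa(x)\bigl(1-p_y(\bn_\kappa)\bigr).
\]
If $\lambda_\kappa\to\infty$, then $N_T(\Tnk)$ is asymptotically normal. If $\lambda_\kappa\to\lambda\in[0,\infty)$, then $n_\kappa(x)-N_T(\Tnk)\dto\operatorname{Po}(\lambda)$. Up to affine maps, there are no other non-degenerate limit laws.
\end{theorem}

For a family of large trees of equal size, it is usually enough that the mean tends to infinity.

\begin{theorem}\label{Tsize}
Let $|\bn|\ge2$ and $p_*:=\max_ip_i(\bn)$. Let $\cA$ be any set of trees of size $t$, and $\mu:=\E N_\cA(\Tn)$. Then $\Var N_\cA(\Tn)\le4\mu$, and
\begin{equation}\label{esize}
|\Var N_\cA(\Tn)-\mu|\le C\mu\Bigl(\bigl(t(1-p_*)\bigr)^{-1/4}+\frac t{|\bn|}\Bigr).
\end{equation}
Hence, along any sequence with $t(1-p_*)\to\infty$, the count $N_\cA(\Tn)$ is asymptotically normal if and only if $\mu\to\infty$, and then $(N_\cA(\Tn)-\mu)/\sqrt\mu\dto\mathrm N(0,1)$.
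\end{theorem}

Theorem \ref{Tsize} applies in particular to the number of all fringe trees of size $t$. For that count, \cite[Section 5]{BHJ2} proves a Poisson limit when $t\sim a|\bn|^{2/3}$, under a second moment condition on the degrees.

Our last main result answers \cite[Problem 1.9]{BHJ}.

\begin{theorem}\label{Tnonsing}
Assume Condition \ref{Cond}, and let $T_1,\dots,T_m$ be fixed distinct trees with $|T_i|>1$ and $\pi_\bp(T_i)>0$. Then the matrix
\[
\Gamma_\bp:=\lim_{\kappa\to\infty}|\bn_\kappa|^{-1}\bigl(\Cov(N_{T_i}(\Tnk),N_{T_j}(\Tnk))\bigr)_{i,j=1}^m
\]
of \cite[Theorem 1.5]{BHJ} is positive definite. Consequently, the bound in Corollary \ref{Cmain}(ii) for these counts is $O(|\bn_\kappa|^{-1/2})$.
\end{theorem}

\begin{example}
The chain norm in Theorem \ref{Tmain} cannot be replaced by $\sup|f|$. Let $f$ be the indicator of the set of paths, and let $n(0)=2$, $n(1)=n-3$, $n(2)=1$. The vertices of degree 1 lie on three paths, whose lengths form a uniform composition of $n-3$. Hence $F(\Tn)/n$ has a limit with density $2x$ on $[0,1]$. The variance tends to infinity, but the limit is not normal.
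\end{example}

\begin{problem}
Does a local limit theorem hold for $N_\cA(\Tn)$, for arbitrary antichains $\cA$, whenever the variance tends to infinity?
\end{problem}

\begin{remark}
The general study of fringe trees goes back to Aldous \cite{Aldous}. For conditioned Galton--Watson trees, see Janson \cite{Janson} for central limit theorems, and Cai and Devroye \cite{CD} and Kortchemski and Vetter \cite{KV} for large or rare fringe trees. Berry--Esseen bounds for local patterns in random permutations were obtained with Stein's method by Goldstein \cite{Goldstein}.
\end{remark}

We do not use high factorial moments, which are the tool in \cite{BHJ}. Instead we regard $F$ as a function of a random word that is additive under concatenation, up to a bounded error. (For products of independent group elements, such functions satisfy a central limit theorem by Bj\"orklund and Hartnick \cite{BH}.) If the word is cut into pieces, then the pieces are independent given their sets of letters. We control the effect of these random sets by the orthogonal decomposition for sampling without replacement, see e.g.\ \cite{BG}.

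A first recursion then gives the optimal rate in Zolotarev's metric, in the spirit of the contraction method \cite{NR}. A second recursion converts this to Kolmogorov distance without loss. It combines Lindeberg replacement with induction, a classical route to Berry--Esseen bounds; see \cite{Bolthausen} for such an induction for permutations. The smoothness that it needs comes from a variant of Erd\H os's argument for the Littlewood--Offord problem \cite{Erdos}.

\subsection{Organization of the paper}
Section \ref{Swords} passes from trees to words and gives three basic lemmas. Section \ref{Smom} contains moment estimates, and Theorem \ref{Tmain} is proved in Section \ref{Smain}. The variance criteria are proved in Section \ref{Svar}. Sections \ref{Sadd} and \ref{Slab} treat fixed additive functionals, including Theorem \ref{Tnonsing}, and labelled trees. Appendix \ref{App} proves the inequality for sampling without replacement.

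\subsection{Some notation}
The letters $c,C$ denote positive absolute constants that may change between occurrences; $C_r$ may depend on $r$. We write $\|X\|_p$ for the $L^p$ norm, $\sd X$ for the standard deviation, and $(x)_k$ for the falling factorial. The variable $Z$ is standard normal and independent of everything else. A subscript $B$, as in $\E_B$ or $\Var_B$, means conditioning on a random set $B$. All limits are taken as $\kappa\to\infty$.

\section{Trees and words}\label{Swords}

Fix $\bn$, put $n:=|\bn|$, and assume $\ch f\le1$. Let $V$ be a set of $n$ \emph{letters}. Each letter $x$ has a degree $d(x)$, and $n(i)$ letters have degree $i$. A \emph{word} $u$ is a sequence of distinct letters. Its length is $|u|$, and $u_I$ is its restriction to an interval $I$ of positions.

A word \emph{codes} the tree $T$ if its degrees are those of $T$ in depth-first order. We use two standard facts, see \cite[Chapter 6]{Pitman}. First, in a word that codes $T$, exactly one interval starting at a given position codes a tree, and that tree is the fringe subtree at the corresponding vertex. This remains true if cyclic intervals are allowed. Secondly, a word of length $k$ has exactly one rotation that codes a tree if its degree sum is $k-1$, and none otherwise (the cycle lemma).

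Let $f(u):=f(T)$ if $u$ codes $T$, and $f(u):=0$ if $u$ codes no tree. Define
\[
G(u):=\sum_If(u_I),
\]
summing over all ordinary intervals. By the first fact, two coding intervals that intersect are nested and code comparable trees. Hence, for every position $p$,
\begin{equation}\label{cover}
\sum_{I\ni p}|f(u_I)|\le1.
\end{equation}
It follows that
\begin{equation}\label{add}
|G(uu')-G(u)-G(u')|\le1
\end{equation}
and $|G(u)|\le|u|$. Moreover, rotating a word, or replacing one of its letters, changes $G$ by at most 2.

Let $w=w_1\cdots w_n$ be a uniformly random ordering of $V$. By the cycle lemma, we may take $\Tn$ to be the tree coded by a rotation of $w$. Then
\begin{equation}\label{FG}
|F(\Tn)-G(w)|\le2.
\end{equation}
For $A\subseteq V$, let $X(A)$ be the value of $G$ on a uniformly random ordering of $A$, and put
\[
g(A):=\E X(A),\qquad v(A):=\Var X(A).
\]

A function on the $k$-subsets of $V$, where $k\ge1$, is \emph{linear} if it has the form $A\mapsto\sum_{x\in A}b(x)$. Constants are linear. Orthogonality refers to the uniform distribution on $k$-subsets. The next lemma is standard, and it holds for any finite set $V$. A proof is given in Appendix \ref{App}.

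\begin{lemma}\label{Lsamp}
Let $1\le k<n$, and let $A$ be a uniformly random $k$-subset of $V$.
\begin{enumerate}
\item Let $B\supseteq A$ be a uniformly random superset of size $l$, and let $\lambda:=\frac{k(n-l)}{l(n-k)}\le k/l$. If $\E h(A)=0$, then $\|\E_Bh(A)\|_2\le\lambda^{1/2}\|h(A)\|_2$. If $h$ is orthogonal to all linear functions, then $\|\E_Bh(A)\|_2\le\lambda\|h(A)\|_2$.
\item Let $A'$ be a uniformly random $k$-subset of $V\setminus A$. If $h$ is orthogonal to all linear functions, then $|\E h(A)h(A')|\le(\frac k{n-k})^2\|h(A)\|_2^2$.
\item Let $\xi_1,\dots,\xi_M$ be obtained by applying one function to the letters of $w$ in $M$ disjoint $k$-tuples of positions. Then $|\Cov(\xi_i,\xi_j)|\le\frac k{n-k}\Var\xi_1$ for $i\ne j$, and $\Var\sum_i\xi_i\le2M\Var\xi_1$.
\end{enumerate}
\end{lemma}

We next split the sum in \eqref{cover} according to the length of $I$. Say that $I$ has \emph{scale} $i$ if $2^i\le|I|<2^{i+1}$, and let
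\[
\eps_i:=\max_p\Bigl\|\sum_{I\ni p\text{ of scale }i}|f(w_I)|\Bigr\|_2.
\]
The following lemma is what prevents a logarithmic loss in Theorem \ref{Tmain}.

\begin{lemma}\label{Lscale}
We have $\sum_{i\ge0}\eps_i\le12$.
\end{lemma}

\begin{proof}
Suppose first that $f=\mathbf 1_\cA$ for an antichain $\cA$. Call $I$ an occurrence if $f(w_I)=1$. Distinct occurrences are disjoint, so $\eps_i^2$ is the largest probability that a given position lies in an occurrence of scale $i$. We claim that
\begin{equation}\label{epsij}
\eps_i^2\eps_j^2\le2^{5-|i-j|}.
\end{equation}
We may assume $j\ge i+3$, $2^j\le n$ and $\eps_i>0$. By exchangeability, each interval of length $2^{i+2}$ contains an occurrence of scale $i$ with probability at least $\eps_i^2$. An interval of length $2^{j-1}$ consists of $M=2^{j-i-3}$ such intervals. By Lemma \ref{Lsamp}(iii) and Chebyshev's inequality, it contains no occurrence of scale $i$ with probability at most $2/(M\eps_i^2)$.

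An occurrence of scale $j$ through $p$ covers one of the two intervals of length $2^{j-1}$ with endpoint $p$. That interval then contains no occurrence of scale $i$. Thus $\eps_j^2\le4/(M\eps_i^2)$, which is \eqref{epsij}. For $0<x<1$, it follows that at most $6+4\log_2(1/x)$ indices satisfy $\eps_i>x$. Integration over $x$ gives $\sum_i\eps_i\le12$.

For general $f$, we use a weighted form of Mirsky's decomposition into antichains. Let $H(T)\in[0,1]$ be the maximal sum of $|f|$ over chains with largest element $T$, and put
\[
\cA_y:=\{T:H(T)-|f(T)|\le y<H(T)\},\qquad0\le y<1.
\]
If $T'\prec T$, then $H(T')\le H(T)-|f(T)|$, so each $\cA_y$ is an antichain. Since $|f|=\int_0^1\mathbf 1_{\cA_y}\,dy$, Minkowski's inequality completes the proof.
\end{proof}

\begin{lemma}\label{Lswitch}
Let $B\subseteq V$, $kM\le|B|$ and $K\ge9$. For a $k$-set $A$, let $q(A)$ be the probability that two independent uniform orderings $u,u'$ of $A$ satisfy
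\begin{equation}\label{active}
5\le|G(u)-G(u')|\le K-4.
\end{equation}
Let $\bar q(B)$ be the average of $q$ over the $k$-subsets of $B$. Then $X(B)$ has the same law as $\Psi(\beta)$, where $L\in\{0,\dots,M\}$ is random with $\E L=M\bar q(B)$, $\Psi$ is a random function on $\{0,\dots,L\}$ with increments in $[1,K]$, and $\beta\sim\operatorname{Bin}(L,1/2)$ given $(L,\Psi)$.
\end{lemma}

\begin{proof}
In a uniform ordering of $B$, take $M$ disjoint intervals of length $k$. For each, draw a second uniform ordering of its letters, and let a fair coin decide which of the two is used. The resulting word is again uniform. Call an interval active if its two orderings satisfy \eqref{active}, and let $L$ be the number of active intervals.

Condition on everything except the coins of the active intervals. By \eqref{add}, switching an active interval from the ordering with the lower value of $G$ to the other one increases $G$ of the whole word by an amount in $[1,K]$, whatever the other coins are. List the active intervals in uniformly random order, and let $\Psi(l)$ be the value of $G$ when exactly the first $l$ of them use the higher ordering. The first $\beta$ intervals form a uniformly random subset of the active ones, so $\Psi(\beta)$ has the required law.
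\end{proof}

\section{Moment estimates}\label{Smom}

Let $\tau:=\sd G(w)$ and $J:=\lfloor\log_2n\rfloor$. For $0\le j\le J$, define
\[
k_j:=\lfloor2^{j-J}n\rfloor,\qquad s_j:=2^{(j-J)/2}\tau,\qquad X_j:=G(w_{[1,k_j]}),\qquad B_j:=\{w_1,\dots,w_{k_j}\},
\]
and $\omega_j:=(\E v(B_j))^{1/2}$. Thus $2^j\le k_j<2^{j+1}$, $\omega_0=0$ and $\omega_J=s_J=\tau$.

On $k_j$-sets, write $g=b_j+h_j$, where $b_j(A)=\sum_{x\in A}b_j(x)$ is linear and $h_j$ is orthogonal to all linear functions. Put $a_j:=\|h_j(B_j)\|_2$; note that $a_0=0$. For $j<J$ we have
\begin{equation}\label{bbound}
|b_j(x)|\le3.
\end{equation}
Indeed, orthogonality of $h_j$ to $\mathbf 1_{\{x\in A\}}-\mathbf 1_{\{y\in A\}}$ shows that $b_j(x)-b_j(y)$ is the average of $g(A'\cup\{x\})-g(A'\cup\{y\})$ over $(k_j-1)$-sets $A'$ avoiding $x$ and $y$. It therefore lies in $[-2,2]$. Furthermore, the average of $b_j(x)$ over $x$ is $\E X_j/k_j\in[-1,1]$.

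We will repeatedly use the following \emph{splitting}. Let $1\le r\le j$, $m:=2^r$ and $B:=B_j$. Take disjoint intervals $Q_1,\dots,Q_m$ of length $k_{j-r}$, with $Q_1$ at the beginning of $[1,k_j]$ and $Q_2,\dots,Q_m$ adjacent to each other at its end. Fewer than $m$ positions are unused. Let $B^\ell$ be the set of letters in $Q_\ell$, and put
\[
X^\ell:=G(w_{Q_\ell}),\qquad Y:=\sum_{\ell=1}^mX^\ell,\qquad g_*:=\sum_{\ell=1}^mg(B^\ell),\qquad v_*:=\sum_{\ell=1}^mv(B^\ell).
\]
Given $\cG:=\sigma(B,B^1,\dots,B^m)$, the $X^\ell$ are independent with the laws of $X(B^\ell)$. Thus $Y$ has conditional mean $g_*$ and conditional variance $v_*$. By \eqref{cover},
\begin{equation}\label{XY}
|X_j-Y|\le2m,\qquad\text{and}\qquad|X_j-Y|\le1\quad\text{if }r=1.
\end{equation}
For the second bound, note that when $r=1$, every subinterval of $[1,k_j]$ contained in neither $Q_1$ nor $Q_2$ contains the position $k_{j-1}+1$.

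\begin{lemma}\label{Lvar}
For $0\le j\le J$, we have $a_j+|\omega_j-s_j|\le C\log(2+s_j)$. In particular, $s_j\le C$ whenever $\omega_j=0$, and thus $s_0\le C$.
\end{lemma}

\begin{proof}
Use the splitting with $r=1$. By \eqref{XY}, $|g(B)-2\E_Bg(B^1)|\le1$. The function $\E_Bb_{j-1}(B^1)$ is linear in $B$, and $\|2\E_Bh_{j-1}(B^1)\|_2\le a_{j-1}$ by Lemma \ref{Lsamp}(i). Hence
\begin{equation}\label{arec}
a_j\le a_{j-1}+1.
\end{equation}
Let $H:=h_{j-1}(B^1)+h_{j-1}(B^2)$ and $\rho_j:=\|H-\E_BH\|_2\le2a_{j-1}$. By \eqref{bbound} and \eqref{XY}, $X_j$ differs by at most 4 from
\[
b_{j-1}(B)+H+\bigl(X^1-g(B^1)\bigr)+\bigl(X^2-g(B^2)\bigr).
\]
The last two terms are independent and centred given $\cG$. Applying the seminorm $\xi\mapsto\|\xi-\E_B\xi\|_2$, we obtain
\begin{equation}\label{orec}
\bigl|\omega_j-(2\omega_{j-1}^2+\rho_j^2)^{1/2}\bigr|\le4.
\end{equation}
In particular $\sqrt2\,\omega_{j-1}\le\omega_j+4$, and downward induction from $j=J$ gives $\omega_j\le s_j+10$.

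If $j<J$, then $k_{j-1}\le n/4$, so Lemma \ref{Lsamp}(ii) gives $\E H^2\ge\frac{16}9a_{j-1}^2$. Since $\|\E_BH\|_2\le a_{j-1}$, we get $a_{j-1}\le2\rho_j\le2(\omega_j+4)$. Using \eqref{arec} for the last two indices, we conclude that $a_j\le C(1+s_j)$ for all $j$.

Thus $a_j\le C$ if $s_j\le1$ or $j=0$. From there on, each step adds at most 1 to $a_j$ and multiplies $s_j$ by $\sqrt2$. Hence $a_j\le C\log(2+s_j)$. Finally, \eqref{orec} gives $|\omega_j-\sqrt2\,\omega_{j-1}|\le4+2a_{j-1}$, so by \eqref{arec},
\[
|\omega_j-s_j|\le\sum_{i=j}^{J-1}2^{(j-i-1)/2}(4+2a_i)\le C(1+a_j).\qedhere
\]
\end{proof}

\begin{lemma}\label{Lmom}
For $0\le j\le J$, we have $\|X_j-g(B_j)\|_{12}\le C(1+s_j)$.
\end{lemma}

\begin{proof}
Since $|X_j|\le n$, we may assume $J\ge15$. Suppose first that $j\le J-15$, and let $k:=k_j$, so that $k/(n-k)\le2^{-14}$. Put $\widetilde G(u):=G(u)-\sum_{x\in u}b_j(x)$. This function satisfies \eqref{add}, and its absolute value on single letters is at most 4. Moreover,
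\[
\|\widetilde G(w_{[1,k]})\|_2^2=\omega_j^2+a_j^2\le C(1+s_j)^2.
\]
For a word $u$ of length $k$, let $H(u):=\max_{0\le i\le k}|\widetilde G(u_{[1,i]})|$. Put $H_1:=H(w_{[1,k]})$ and $H_2:=H(w_{(k,2k]})$.

We first bound $\|H_1\|_2$. Fix $i\le k$, let $\cF_i:=\sigma(w_1,\dots,w_i)$, and put $\varphi(l):=\E[\widetilde G(w_{(i,i+l]})\mid\cF_i]$ for $0\le l\le k$. By exchangeability and \eqref{add}, the function $e(l):=\varphi(l)-l\varphi(k)/k$ satisfies $|2e(l)-e(2l)|\le1$ for $l\le k/2$, and $|e(l)+e(k-l)|\le1$. So $\max|e|\le\frac12(\max|e|+1)+1$, which gives $\max|e|\le3$ and $|\varphi(k-i)|\le|\varphi(k)|+3$. Consequently,
\[
|\widetilde G(w_{[1,i]})|\le\bigl|\E[\widetilde G(w_{[1,k]})\mid\cF_i]\bigr|+\bigl|\E[\widetilde G(w_{(k,2k]})\mid\cF_i]\bigr|+4.
\]
Doob's inequality yields $\|H_1\|_2\le C(1+s_j)$.

We now argue as in the inequality of Hoffmann-J{\o}rgensen \cite{HJ}. Let $x\ge0$, and let $\theta$ be the first $i$ with $|\widetilde G(w_{[1,i]})|>x$. At that time the absolute value is at most $x+5$. Hence $H_1>2x+6$ implies $\theta\le k$ and $H(w_{(\theta,\theta+k]})>x$. On $\{\theta\le k\}$, the words $w_{(\theta,\theta+k]}$ and $w_{(k,2k]}$ have the same law given $\cF_\theta$. With $P(x):=\P(H_1>x)$, Lemma \ref{Lsamp}(iii) therefore gives
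\[
P(2x+6)\le\P(H_1>x,\,H_2>x)\le P(x)^2+2^{-14}P(x).
\]
For $x_0:=2^7\|H_1\|_2$ we have $P(x_0)\le2^{-14}$. By induction, $P(2^i(x_0+6)-6)\le2^{-14-13i}$ for all $i\ge0$. Thus
\begin{equation}\label{tildeG}
\|\widetilde G(w_{[1,k_j]})\|_{12}\le C(1+s_j).
\end{equation}

If $j>J-15$, use the function $\widetilde G$ of level $J-15$. Cut $[1,k_j]$ into at most $2^{15}$ intervals of length $k_{J-15}$ and at most $2^{15}$ single positions. Then \eqref{tildeG} follows from \eqref{add}. In both cases, $X_j-g(B_j)=\xi-\E[\xi\mid B_j]$ with $\xi=\widetilde G(w_{[1,k_j]})$, and the lemma follows.
\end{proof}

In the rest of this section and in the next, assume $\tau\ge1$. Let $j_0$ be the least $j$ with $s_j\ge1$. Since $s_0\le C$, we have $s_{j_0}\le C$. We measure the effect of the random sets in the splitting by
\[
R:=|g_*-\E_BY|+|v_*-\Var_BY|^{1/2}.
\]

\begin{lemma}\label{LR}
We have $\sd v(B_j)\le Cs_j^{5/4}$ for $j\ge j_0$, and $\|R\|_4\le C_rs_j^{5/8}$ for $j\ge j_0+r$.
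\end{lemma}

\begin{proof}
Let $D:=g_*-\E_BY=g_*-\E_Bg_*$. Writing $g=b_{j-r}+h_{j-r}$ and using \eqref{bbound}, we get
\[
\|D\|_2\le m(a_{j-r}+3)\le C_r\log(2+s_j).
\]
Also $D=\E[Y-\E_BY\mid\cG]$, so $\|D\|_{12}\le C_rs_j$ by \eqref{XY} and Lemma \ref{Lmom}. H\"older's inequality gives
\begin{equation}\label{D4}
\|D\|_4\le\|D\|_2^{2/5}\|D\|_{12}^{3/5}\le C_rs_j^{5/8}.
\end{equation}
Furthermore,
\begin{equation}\label{total}
\Var_BY=\E_Bv_*+\E_BD^2.
\end{equation}
For $r=1$ we have $|v(B)-\Var_BY|\le1+2\sqrt{v(B)}$ and $\E_Bv_*=2\E_Bv(B^1)$. Hence Lemma \ref{Lsamp}(i) and \eqref{D4} yield
\[
\sd v(B_j)\le\sqrt2\,\sd v(B_{j-1})+Cs_j^{5/4},\qquad j>j_0.
\]
By Lemma \ref{Lmom}, $\sd v(B_{j_0})\le C$. Dividing by $s_j$ and summing proves the first claim. For general $r$, \eqref{total} now gives
\[
\|v_*-\Var_BY\|_2\le m\,\sd v(B_{j-r})+\|D\|_4^2\le C_rs_j^{5/4}.
\]
Together with \eqref{D4}, this proves the second claim.
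\end{proof}

\section{Proof of Theorem \ref{Tmain} and Corollary \ref{Cmain}}\label{Smain}

We use Zolotarev's distance
\[
\zeta(X,Y):=\sup\bigl\{|\E\chi(X)-\E\chi(Y)|:\chi\in C^3(\mathbb R),\ |\chi'''|\le1\bigr\},
\]
and put $z(X):=\zeta(X,Z_X)$. Taylor's formula gives $z(X)\le C\E|X-\E X|^3$. Both $\zeta$ and $\dK$ are convex under mixtures and subadditive for independent sums. We abbreviate $z(X(A))$ and $\delta(X(A))$ to $z(A)$ and $\delta(A)$.

\begin{lemma}\label{Lmix}
Let $W=\xi+\sqrt\eta\,Z$, where $\xi$ and $\eta\ge0$ are bounded. Put $\varsigma:=\sd W$ and $R:=|\xi-\E W|+|\eta-\varsigma^2|^{1/2}$. Then $z(W)\le C\E R^3$, and if $\varsigma>0$, then $\delta(W)\le C\E R^3/\varsigma^3$.
\end{lemma}

\begin{proof}
Assume $\E W=0$. For a test function $\chi$, let $\psi(a,b):=\E\chi(a+\sqrt bZ)$, so that $\psi_b=\frac12\psi_{aa}$. Since $\E\xi=0$ and $\E(\xi^2+\eta-\varsigma^2)=0$, it suffices to show that
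\begin{equation}\label{taylor}
\psi(\xi,\eta)=\psi(0,\varsigma^2)+\xi\psi_a(0,\varsigma^2)+\tfrac12(\xi^2+\eta-\varsigma^2)\psi_{aa}(0,\varsigma^2)+O(R^3).
\end{equation}
If $|\chi'''|\le1$, this follows from $|\psi_{aa}(a,b)-\psi_{aa}(0,\varsigma^2)|\le|a|+|b-\varsigma^2|^{1/2}$.

For the second bound, rescale so that $\varsigma=1$, and let $\chi=\mathbf 1_{(-\infty,x]}$. Each derivative of $\psi$ is bounded on $|b-1|\le\frac14$, uniformly in $x$. So \eqref{taylor} follows from Taylor's formula when $R\le\frac12$. When $R>\frac12$, every term in \eqref{taylor} is $O(R^3)$.
\end{proof}

We will apply Lemma \ref{Lmix}, conditionally on $B$, to
\[
W:=g_*+\sqrt{v_*}\,Z.
\]
Given $B$, this variable has the same mean and variance as $Y$. The two definitions of $R$ therefore agree.

\begin{proposition}\label{Pzeta}
For $j\ge j_0$, we have $\E z(B_j)\le Cs_j^2$.
\end{proposition}

\begin{proof}
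Let $z_j:=\E z(B_j)$. Lemma \ref{Lmom} gives $z_{j_0}\le C$. Let $j>j_0$, and use the splitting with $r=1$. Comparing $Y$ with $W$ given $\cG$, and then using Lemmas \ref{Lmix} and \ref{LR}, we find
\begin{equation}\label{zY}
\E z_B(Y)\le2z_{j-1}+Cs_j^{15/8}.
\end{equation}

It remains to account for $\Delta:=X_j-Y$, where $|\Delta|\le1$. Write $\bar X:=X_j-\E_BX_j$, $\bar Y:=Y-\E_BY$ and $\varsigma:=\sqrt{v(B)}$. In the definition of $z$ we may centre the variables and assume $\chi(0)=\chi'(0)=\chi''(0)=0$. Then $|\chi''(x)|\le|x|$ and $|\chi'(x)|\le x^2/2$, so
\[
|\E_B\chi(\bar X)-\E_B\chi(\bar Y)|\le|\Cov_B(\Delta,\chi'(\bar X))|+C(1+\varsigma).
\]
For the corresponding normal variables, use $|\frac d{db}\E\chi(\sqrt bZ)|\le\sqrt b/2$ together with
\[
|\Var_BX_j-\Var_BY|\le2|\Cov_B(\Delta,\bar X)|+1.
\]
This gives
\begin{equation}\label{zX}
z(B)\le z_B(Y)+\sup_\chi|\Cov_B(\Delta,\chi'(\bar X))|+(1+\varsigma)|\Cov_B(\Delta,\bar X)|+C(1+\varsigma).
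\end{equation}

For a function $\xi$ of the word $w_{[1,k_j]}$, let $\xi^*$ be its average over the $k_j$ rotations of the word. A rotation preserves the law given $B$, and changes $\bar X$ by at most 2. Therefore
\begin{align*}
\Cov_B(\Delta,\chi'(\bar X))&=\Cov_B(\Delta^*,\chi'(\bar X))+O(1+\varsigma),\\
\Cov_B(\Delta,\bar X)&=\Cov_B(\Delta^*,\bar X)+O(1).
\end{align*}
By the Cauchy--Schwarz inequality, \eqref{zX} becomes
\[
z(B)\le z_B(Y)+C(\Var_B\Delta^*)^{1/2}(\E_B\bar X^4)^{1/2}+C(1+\varsigma).
\]
Put $\eta_j:=(\E\Var_B\Delta^*)^{1/2}$. Taking expectations, and using \eqref{zY} and Lemma \ref{Lmom}, we obtain
\begin{equation}\label{zrec}
\frac{z_j}{s_j^2}\le\frac{z_{j-1}}{s_{j-1}^2}+C\eta_j+Cs_j^{-1/8}.
\end{equation}

Write $\Delta=\sum_{i\le j}\Delta_i$, where $\Delta_i$ is the contribution from intervals of scale $i$. All these intervals contain the position $k_{j-1}+1$, so $\|\Delta_i\|_2\le\eps_i$. If $i\le j-2$, then $\Delta_i$ depends only on the letters in an interval of length $2^{i+2}$. There are $M=2^{j-i-2}$ rotations that move this interval to disjoint cyclic intervals.

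By Lemma \ref{Lsamp}(iii), applied to the set $B$, the average of $\Delta_i$ over these $M$ rotations has conditional variance at most $2M^{-1}\Var_B\Delta_i$. Averaging further over all rotations gives $\Delta_i^*$ and does not increase the variance. Thus $\Var_B\Delta_i^*\le2^{3+i-j}\Var_B\Delta_i$, and this is trivially true also for $i>j-2$. Hence
\[
\eta_j\le C\sum_{i\le j}2^{(i-j)/2}\eps_i.
\]
Lemma \ref{Lscale} now gives $\sum_j\eta_j\le C$, and summing \eqref{zrec} completes the proof.
\end{proof}

Call a probability law \emph{$s$-smooth} if it has a $C^2$ density $\varphi$ with $|\varphi''|\le s^{-3}$. This property is preserved by mixtures and by convolution with any probability law. A normal law with standard deviation at least $s$ is $s$-smooth. If $S$ is $s$-smooth and independent of $X$ and $Z_X$, then the test functions $y\mapsto\P(S\le x-y)$ show that
\begin{equation}\label{smooth}
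\dK(X+S,Z_X+S)\le z(X)/s^3.
\end{equation}
Call a law \emph{$(\alpha,s)$-regular} if it dominates $\alpha$ times an $s$-smooth law.

\begin{lemma}\label{Lgood}
There are absolute constants $\alpha\in(0,\frac12]$ and $K\ge9$ with the following property. Let $U$ be an independent uniform variable on $[0,K]$. Call a $k_j$-set $A$ \emph{good} if $v(A)\ge s_j^2/4$ and $X(A)+U$ is $(\alpha,\alpha s_j)$-regular. Then, for $j\ge j_0$,
\[
\P(B_j\text{ is not good})\le C/s_j.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{Lvar}, there is an absolute constant $S>s_0$ such that $\omega_i\ge\max(5,3s_i/4)$ whenever $s_i\ge S$. We may assume $s_j\ge S$. Lemma \ref{LR} and Chebyshev's inequality then give $\P(v(B_j)<s_j^2/4)\le Cs_j^{-3/2}$.

Let $i$ be the least index with $s_i\ge S$, so that $s_i\le\sqrt2S$. Let $u,u'$ be conditionally independent uniform orderings of $B_i$, and $D:=|G(u)-G(u')|$. Then $\E D^2=2\omega_i^2\ge50$, and $\E D^4\le C$ by Lemma \ref{Lmom}. For a sufficiently large absolute $K$, it follows that $\E[D^2;\,5\le D\le K-4]\ge20$. Thus \eqref{active} has probability at least $c_0:=20/K^2$.

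We use Lemma \ref{Lswitch} with $k=k_i$ and $M=2^{j-i}\ge cs_j^2$. We have $\E\bar q(B_j)\ge c_0$, and $\Var\bar q(B_j)\le1/M$ by Lemma \ref{Lsamp}(i). So $\bar q(B_j)\ge c_0/2$ except with probability $Cs_j^{-2}$. Fix such a value of $B_j$. Then $L\ge c_0M/4$ with probability at least $c_0/4$.

Condition on $(L,\Psi)$ in this event. There are at least $\sqrt L$ consecutive integers $l$ with $\P(\beta=l)\ge c/\sqrt L$. Since the increments of $\Psi$ lie in $[1,K]$, the corresponding intervals $[\Psi(l),\Psi(l)+K]$ cover an interval of length at least $\sqrt L$. On this interval, the density of $\Psi(\beta)+U$ is at least $c/\sqrt L$.

The law of $\Psi(\beta)+U$ therefore dominates a constant multiple of a fixed $C^2$ density supported on $[0,1]$, dilated by $\sqrt L$ and translated. The latter law is $cs_j$-smooth. Averaging over $(L,\Psi)$ proves regularity, for a sufficiently small absolute $\alpha$.
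\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
We first record two elementary bounds. If $|X-X'|\le a$, then the means of $X$ and $X'$ differ by at most $a$, and so do their standard deviations. Hence, for any non-degenerate normal variable $N$,
\begin{equation}\label{perturb}
\dK(X,N)\le\dK(X',N)+\frac a{\sd N},\qquad\dK(Z_X,Z_{X'})\le\frac{Ca}{\sd X}.
\end{equation}
By scaling, assume $\ch f=1$. We may also assume $\sigma\ge3$, so that $\tau\ge\sigma/3\ge1$ by \eqref{FG}. Put $\delta_j:=\E\delta(B_j)$. By \eqref{FG} and \eqref{perturb}, it suffices to prove $s_J\delta_J\le C$.

Let $\alpha$ and $K$ be as in Lemma \ref{Lgood}. Fix $r$ so large that $m=2^r$ satisfies
\begin{equation}\label{mchoice}
m^{3/2}(1-\alpha)^{m-1}\le\tfrac12.
\end{equation}
Then $r$ is an absolute constant. Consider the splitting at an index $j\ge j_0+r$ with $s_j\ge8m$. Let $U_1,\dots,U_m$ be independent copies of $U$, with sum $U_*$.

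Condition on $\cG$, and suppose that all $B^\ell$ are good. We pass from $Y+U_*$ to $W+U_*$ by replacing the $X^\ell$, one at a time, by independent normal variables with the same means and variances. Each summand plus its own copy of $U$ is $(\alpha,\alpha s_{j-r})$-regular, both before and after its replacement.

When $X^\ell$ is replaced, the sum of everything else is therefore a mixture of an $\alpha s_{j-r}$-smooth law and a remainder of weight $(1-\alpha)^{m-1}$. By \eqref{smooth}, this replacement changes the distribution function by at most
\[
(1-\alpha)^{m-1}\delta(B^\ell)+z(B^\ell)/(\alpha s_{j-r})^3.
\]
If some $B^\ell$ is not good, we bound the total change by 1. Write $d_B$ for the Kolmogorov distance between laws given $B$. Proposition \ref{Pzeta} and Lemma \ref{Lgood} yield
\begin{equation}\label{YW}
\E d_B(Y+U_*,W+U_*)\le m(1-\alpha)^{m-1}\delta_{j-r}+C/s_j.
\end{equation}

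Now suppose that $B$ is good. Given $B$, the standard deviation of $X_j$ is at least $s_j/2$, and by \eqref{XY} those of $Y$ and $W$ are at least $s_j/4$. Let $N$ be conditionally normal with mean $\E_BY$ and variance $\Var_BY$. Both $|X_j-Y|$ and $U_*$ are bounded by absolute constants, so \eqref{perturb} and Lemma \ref{Lmix} give
\begin{align*}
\delta(B)&\le d_B(Y+U_*,N)+C/s_j\\
&\le d_B(Y+U_*,W+U_*)+d_B(W,N)+C/s_j\\
&\le d_B(Y+U_*,W+U_*)+C\E_BR^3/s_j^3+C/s_j.
\end{align*}
Take expectations, and use \eqref{YW} and Lemmas \ref{LR} and \ref{Lgood}. Since $s_j=\sqrt m\,s_{j-r}$, \eqref{mchoice} yields
\[
s_j\delta_j\le\tfrac12s_{j-r}\delta_{j-r}+C.
\]
For the remaining indices, with $j<j_0+r$ or $s_j<8m$, we have $s_j\delta_j\le s_j\le C$. Induction gives $s_J\delta_J\le C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cmain}]
(i): The upper bound, and the sufficiency of $\sigma\to\infty$, follow from Theorem \ref{Tmain}. Let $\mu$ be the mean. The distribution function of the count is constant on $(\lfloor\mu\rfloor,\lfloor\mu\rfloor+1)$, while the normal one increases there by at least $c\min(1,\sigma^{-1})$. This gives the lower bound. If $\sigma$ is bounded along a subsequence, then Chebyshev's inequality gives an atom of mass bounded away from 0, which excludes a normal limit.

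(ii): For a unit vector $(c_i)$, the toll function $\sum_ic_i\mathbf 1_{\cA_i}$ has chain norm at most $\sqrt m$, and its additive functional has variance at least $\lambda_{\min}$.

(iii): A fixed linear combination of the standardized counts is a centred additive functional. Its variance converges, and the chain norm of its toll function tends to 0. If the limiting variance is positive, apply Theorem \ref{Tmain}; otherwise the combination tends to 0 in probability. The Cram\'er--Wold device completes the proof.
\end{proof}

\section{Proof of Theorems \ref{Tone}--\ref{Tsize}}\label{Svar}

We begin with Theorem \ref{Tsize}, since its upper bound is used for Theorem \ref{Tone}.

\begin{proof}[Proof of Theorem \ref{Tsize}]
Write $N:=N_\cA(\Tn)$, and assume $\mu>0$. We have $N\le n/t$. If $n<4t$, then $\Var N\le4\mu$, and \eqref{esize} follows. So assume $n\ge4t$.

For a $t$-set $A$, let $\psi(A)$ be $t$ times the probability that a uniform ordering of $A$ codes a member of $\cA$. By the cycle lemma, $0\le\psi\le\mathbf 1_{\mathcal E}$, where $\mathcal E$ is the family of $t$-sets with degree sum $t-1$. Write $\psi=\theta+\psi_1+\psi_2$, where $\theta$ is constant, $\psi_1$ is linear with mean 0, and $\psi_2$ is orthogonal to all linear functions. Note that $\|\psi\|_2^2\le\theta$.

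The variable $N$ counts the cyclic intervals of $w$ that code members of $\cA$, and these intervals are disjoint. So, for uniformly random disjoint $t$-sets $A,A'$,
\[
\mu=\frac{n\theta}t,\qquad\E(N)_2=\frac{n(n-2t+1)}{t^2}\E\psi(A)\psi(A').
\]
Since $\E[\psi_1(A')\mid A]=-\frac t{n-t}\psi_1(A)$, this gives
\begin{equation}\label{ratio}
\frac{\Var N}\mu=1-\frac{2t-1}t\theta-\frac{n-2t+1}{n-t}\cdot\frac{\|\psi_1\|_2^2}\theta+\frac{n-2t+1}{t\theta}\E\psi_2(A)\psi_2(A').
\end{equation}
By Lemma \ref{Lsamp}(ii), the last term is at most $t/(n-t)$ in absolute value. In particular $\Var N\le4\mu$.

Let $\eps:=\max_x\P(A\in\mathcal E\mid x\in A)$, so that $\theta\le\P(A\in\mathcal E)\le\eps$. Write $\psi_1(A)=\sum_{x\in A}b(x)$ with $\sum_{x\in V}b(x)=0$. Put $P_i:=\sum_{x\in V}b(x)^i$ and $S:=tP_2/n$. Then $\|\psi_1\|_2^2=S(n-t)/(n-1)\ge3S/4$. For $\Xi:=\psi_1(A)^2-\sum_{x\in A}b(x)^2$, expansion gives
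\[
\E\Xi^2=2\frac{(t)_2}{(n)_2}(P_2^2-P_4)+4\frac{(t)_3}{(n)_3}(2P_4-P_2^2)+\frac{(t)_4}{(n)_4}(3P_2^2-6P_4)\le CS^2.
\]
Two applications of the Cauchy--Schwarz inequality yield
\[
\|\psi_1\|_2^4=(\E\psi\psi_1)^2\le\theta\E[\mathbf 1_{\mathcal E}\psi_1^2]\le\theta\bigl(\eps S+C\sqrt\eps\,S\bigr).
\]
Thus $\|\psi_1\|_2^2/\theta\le C\sqrt\eps$. By \eqref{ratio}, it remains to show that $\eps\le C(t(1-p_*))^{-1/2}$.

Given $x\in A$, generate the rest of $A$ by drawing $t-1$ disjoint pairs from $V\setminus\{x\}$ and choosing one letter from each pair by a fair coin. Let $L$ be the number of pairs with two different degrees. Then
\[
\E L\ge(t-1)(1-p_*-1/n)\ge t(1-p_*)-2,
\]
and $\Var L\le2\E L$ by Lemma \ref{Lsamp}(iii). By \cite{Erdos}, a sum of $L$ non-zero reals with independent uniform signs takes any given value with probability at most $2^{-L}\binom L{\lfloor L/2\rfloor}\le C(1+L)^{-1/2}$. Chebyshev's inequality for $L$ now gives $\eps\le C(t(1-p_*))^{-1/2}$, and \eqref{esize} follows.

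Finally, $\mu\le n/t$, so $\mu\to\infty$ implies $t/n\to0$. The last assertion thus follows from Corollary \ref{Cmain}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tone}]
The case $|T|=1$ is trivial, so let $|T|\ge2$. Write $N:=N_T(\Tn)$. Let $\cA:=\bbT_{\bn_T}$, which by the cycle lemma has $L=(|T|-1)!/\prod_in_T(i)!$ elements.

Suppose first that $L\ge2$. We use the conditioning argument of Cai and Devroye \cite{CD}, also used in \cite{BHJ2}. Given the positions of the fringe subtrees in $\cA$, and the rest of the tree, these subtrees are independent and uniform in $\cA$. So $N$ is conditionally $\operatorname{Bin}(N_\cA(\Tn),1/L)$, and $\Var N\ge\mu(1-1/L)\ge\mu/2$. Also $\Var N\le4\mu$ by Theorem \ref{Tsize}, and $\mu\le M/L\le M/2$. This proves \eqref{eone} in this case.

If $L=1$, then $T$ has one vertex of some degree $x$, and $r:=|T|-1$ vertices of another degree $y$. Thus $T$ is a path, with $(x,y)=(0,1)$, or a star, with $(x,y)=(r,0)$. If $r=1$, both descriptions apply, and we choose one with $n(x)\le n(y)$. Put $a:=n(x)$ and $m:=n-n(y)\ge a$.

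As in \cite[Example 5.3]{BHJ}, the problem reduces to random compositions. Regard $w$ as cyclic. For each of the $m$ letters of degree other than $y$, consider the run of letters of degree $y$ just before it (for a path) or just after it (for a star). The run lengths $\gamma_1,\dots,\gamma_m\ge0$ form a uniform composition of $n(y)$. Numbering the letters of degree $x$ first, we have
\begin{equation}\label{gaps}
N=\sum_{i=1}^a\mathbf 1_{\{\gamma_i\ge r\}}.
\end{equation}
Counting compositions gives
\[
q:=\P(\gamma_1\ge r)=\frac{(n(y))_r}{(n-1)_r},\qquad\P(\gamma_1\ge r,\gamma_2\ge r)=\frac{(n(y))_{2r}}{(n-1)_{2r}}\le q^2,
\]
where $0/0:=0$. So $\mu=aq$ and $\Var N\le aq(1-q)$. We claim that $\Var N\ge c\,aq(1-q)$ when $a\ge3$.

If $r=1$, then $\Var N=aq(1-q)(n-1-a)/(n-2)$, and the claim follows from $a\le n/2$.

Let $r\ge2$. Form $\lfloor a/2\rfloor$ pairs from $\gamma_1,\dots,\gamma_a$. Condition on the sum of each pair and on all other run lengths. The pairs are then independent, and a pair with sum $s-1$ is uniform on its $s$ possible values. Of these, $e_s:=\max(0,\min(s-r,r))$ have $\gamma_1\ge r>\gamma_2$. The pair contributes 1 to \eqref{gaps} with probability $2e_s/s$. Otherwise it contributes 0 if $s\le2r$, and 2 if $s>2r$.

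Let $\nu_s:=\P(\gamma_1=s-1,\gamma_2=0)$, which is non-increasing in $s\ge1$ because $m\ge3$. The expected conditional variance of the contribution of one pair is
\begin{equation}\label{pair}
2\sum_s\nu_se_s\frac{|s-2r|}s,\qquad\text{while}\qquad\sum_s\nu_se_s=\P(\gamma_1\ge r>\gamma_2)\ge q(1-q).
\end{equation}
If $|s-2r|\ge r/2$, then $|s-2r|/s\ge1/5$. The other values of $s$ contribute at most $r^2\nu_{\lfloor3r/2\rfloor}$ to the second sum, whereas the values $r<s\le3r/2$ contribute at least $cr^2\nu_{\lfloor3r/2\rfloor}$. Hence the first sum in \eqref{pair} is at least a constant times the second. This proves the claim.

Now $aq(1-q)=\mu(1-\mu/a)$, which gives \eqref{eone} if $M=a$. Otherwise $r\ge2$ and $M=n(y)<a$. Then $\mu\le M/2$, so both $1-\mu/a$ and $1-\mu/M$ lie in $[\frac12,1]$, and \eqref{eone} holds again.

Finally, $\mu(1-\mu/M)$ is within a factor 2 of $\min(\mu,M-\mu)$. If $M\le2$, then this minimum and the variance are both bounded. So the last assertion follows from Corollary \ref{Cmain}(i).
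\end{proof}

\begin{proof}[Proof of Theorem \ref{Texc}]
We use \eqref{gaps}, where now $m/n\to0$ and $\lambda_\kappa=ram/n$. For $k<m$ and $i:=i_1+\dots+i_k$, counting compositions gives
\[
\P(\gamma_1=i_1,\dots,\gamma_k=i_k)=\frac{(m-1)_k\,(n(y))_i}{(n-1)_{k+i}}.
\]
If $\lambda_\kappa\to0$, it follows that $\E(a-N)\to0$. (When $m=1$, we have $N=a$ for large $n$.)

If $\lambda_\kappa\to\lambda\in(0,\infty]$, then $m\ge a\to\infty$. For every fixed $k$,
\[
\E(a-N)_k=(a)_k\,\P(\gamma_1<r,\dots,\gamma_k<r)\sim\lambda_\kappa^k.
\]
For finite $\lambda$, this gives the Poisson limit. For $\lambda=\infty$, we have $M=a$ eventually, $M-\mu\sim\lambda_\kappa\to\infty$ and $\mu\sim a\to\infty$, so Theorem \ref{Tone} applies. Every subsequence has a further subsequence along which $\lambda_\kappa$ converges in $[0,\infty]$. The last assertion therefore follows from the convergence of types theorem.
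\end{proof}

\section{Application to additive functionals}\label{Sadd}

We now let the toll function be fixed. The next theorem identifies the functionals with vanishing asymptotic variance, which answers \cite[Problem 8.3]{BHJ}. Its proof also shows that $\ch f<\infty$ is a sufficient condition of the kind requested in \cite[Problem 8.5]{BHJ}.

\begin{theorem}\label{Tadd}
Assume Condition \ref{Cond}, and let $f$ be fixed with $\ch f<\infty$. Then the limit
\[
\gamma_\bp(f):=\lim_{\kappa\to\infty}\Var F(\Tnk)/|\bn_\kappa|
\]
exists and is finite. It is positive if and only if $f(T)\ne0$ for some tree $T$ with $|T|>1$ and $\pi_\bp(T)>0$. In that case, $\delta(F(\Tnk))=O(|\bn_\kappa|^{-1/2})$.
\end{theorem}

\begin{proof}
The number of leaves is deterministic, so we may assume that $f$ vanishes on the one-vertex tree. We may also assume $\ch f\le1$. Write $n:=|\bn_\kappa|$.

For $t\ge2$, let $f^{(t)}(T):=f(T)\mathbf 1_{\{|T|\le t\}}$, with additive functional $F^{(t)}$. Let $n\ge t$, and apply Lemma \ref{Lvar} to $f-f^{(t)}$, choosing $j$ with $2^{j+1}\le t<2^{j+2}$. Then $\omega_j=0$, so $s_j\le C$. By \eqref{FG},
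\[
\Var\bigl(F(\Tnk)-F^{(t)}(\Tnk)\bigr)\le Cn/t.
\]
For toll functions with finite support, the limit $\gamma_\bp$ exists and is finite by \cite[Theorem 8.1]{BHJ}. Hence the upper and lower limits of $\sd F(\Tnk)/\sqrt n$ are both within $Ct^{-1/2}$ of $\gamma_\bp(f^{(t)})^{1/2}$. Letting $t\to\infty$ shows that $\gamma_\bp(f)$ exists, is finite, and equals $\lim_{t\to\infty}\gamma_\bp(f^{(t)})$.

If $\pi_\bp(T)=0$, then
\[
\Var N_T(\Tnk)\le4\E N_T(\Tnk)\le4\min_{i\in\mathcal D(T)}n_\kappa(i)=o(n).
\]
So if there is no tree as in the statement, then all $\gamma_\bp(f^{(t)})$ vanish, and $\gamma_\bp(f)=0$.

Otherwise, take such a tree $T$ of minimal size. Then $F(T)=f(T)\ne0$. Fix an integer $l\ge5/|f(T)|$, and let $k:=l|T|$. On a concatenation of $l$ words coding $T$, the function $G$ equals $lf(T)$. If the same letters are rearranged with all letters of degree 0 first, then $G=0$.

The first $k$ letters of $w$ form such a concatenation with probability tending to $\pi_\bp(T)^l>0$. Apply Lemma \ref{Lswitch} with $B=V$, $M=\lfloor n/k\rfloor$ and $K=l|f(T)|+4$. Then $\liminf\bar q(V)\ge\pi_\bp(T)^l/k!$. Since the increments of $\Psi$ are at least 1,
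\[
\Var G(w)\ge\E\Var\bigl(\Psi(\beta)\mid L,\Psi\bigr)\ge\E L/4=M\bar q(V)/4.
\]
Thus $\gamma_\bp(f)>0$ by \eqref{FG}. The rate follows from Theorem \ref{Tmain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tnonsing}]
For a non-zero vector $\mathbf c=(c_i)$, we have $\mathbf c^\top\Gamma_\bp\mathbf c=\gamma_\bp(f)$ with $f=\sum_ic_i\mathbf 1_{\{T_i\}}$. This is positive by Theorem \ref{Tadd}.
\end{proof}

\section{Application to labelled trees with given vertex degrees}\label{Slab}

Let $\mathbf d=(d_1,\dots,d_n)$ be non-negative integers with sum $n-1$, and let $\bn$ be the corresponding degree statistic. Let $\mathcal T^{\mathrm{lab}}_{\mathbf d}$ be a uniformly random unordered rooted tree on $\{1,\dots,n\}$ in which vertex $i$ has $d_i$ children. Its fringe subtrees are regarded as unordered and unlabelled. Toll functions, antichains and the chain norm are defined for such trees as before.

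\begin{theorem}
Theorems \ref{Tmain}, \ref{Tsize}, \ref{Tnonsing} and \ref{Tadd} and Corollary \ref{Cmain} hold also for $\mathcal T^{\mathrm{lab}}_{\mathbf d}$, with the limiting covariance matrix of \cite[Theorem 6.3]{BHJ} in place of $\Gamma_\bp$.
\end{theorem}

\begin{proof}
Forgetting the labels of $\mathcal T^{\mathrm{lab}}_{\mathbf d}$ gives the same law as forgetting the order of $\Tn$, see \cite[Lemma 6.1]{BHJ}. A toll function on unordered trees lifts to plane trees without increasing its chain norm. Antichains lift to antichains, and sizes and degree statistics are preserved. Apply the results for plane trees to the lifts; Theorem \ref{Tnonsing} follows from Theorem \ref{Tadd} as before.
\end{proof}

In particular, the count of a fixed unordered tree $T$ with $|T|>1$ and $\pi_\bp(T)>0$ has positive asymptotic variance. This answers \cite[Problem 6.4]{BHJ}.

\appendix
\section{Proof of Lemma \ref{Lsamp}}\label{App}

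We use the classical up and down operators, see e.g.\ \cite[Chapter 4]{Stanley}. For a function $h$ on $k$-sets, let $\mathsf Uh$ be the function on $(k+1)$-sets obtained by summing $h$ over subsets. Let $\mathsf D$ be the adjoint of $\mathsf U$ with respect to counting measure. A direct count gives $\mathsf{DU}-\mathsf{UD}=(n-2k)\,\mathrm{Id}$ on functions of $k$-sets.

Let $\mathcal K_d$ be the kernel of $\mathsf D$ on functions of $d$-sets, and put $\mathcal H_{k,d}:=\mathsf U^{k-d}\mathcal K_d$. Since $\ker\mathsf D$ is the orthogonal complement of the image of $\mathsf U$, the spaces $\mathcal H_{k,d}$, $0\le d\le k$, span all functions on $k$-sets. The space $\mathcal H_{k,0}$ consists of the constants, and $\mathcal H_{k,0}+\mathcal H_{k,1}$ consists of the linear functions.

Induction on $k$ shows that $\mathsf{DU}$ acts on $\mathcal H_{k,d}$ as multiplication by $(k+1-d)(n-k-d)$. As $\mathsf{DU}$ is positive semidefinite, $\mathcal H_{k,d}=0$ for $d>n-k$. The remaining eigenvalues are distinct, so the spaces are orthogonal.

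Now use the norms given by the uniform distributions. Averaging over subsets maps $\mathcal H_{k,d}$ onto $\mathcal H_{k+1,d}$, and multiplies squared norms by
\[
\frac{(k+1-d)(n-k-d)}{(k+1)(n-k)}.
\]
Hence $h\mapsto\E_Bh(A)$ maps $\mathcal H_{k,d}$ onto $\mathcal H_{l,d}$, and multiplies squared norms by
\[
\frac{(k)_d\,(n-l)_d}{(l)_d\,(n-k)_d}\le\lambda^d.
\]
This proves (i).

For (ii), apply (i) with $B=V\setminus A'$, for which $\lambda=(k/(n-k))^2$.

For (iii), condition on the sets of letters in two of the tuples. Their orders are then independent and uniform, so the covariance equals that of two functions of disjoint random $k$-sets, each with variance at most $\Var\xi_1$. The same choice of $B$ in (i) gives the covariance bound. The variance bound follows because $k/(n-k)\le1/(M-1)$ when $M\ge2$. \qed

\end{document}
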